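\documentclass[a4paper,11pt]{amsart}
\usepackage{enumitem,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{qu}[thm]{Question}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}

\title[A sharp bound on contagious sets]{A sharp bound on contagious sets in degree-proportional bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In degree-proportional bootstrap percolation a vertex is infected as soon as a $\rho$-fraction of its neighbours are. Let $h_\rho(G)$ be the least number of initially infected vertices from which the infection reaches all of $G$. Garbe, Mycroft and McDowell proved that a connected graph of order $n$ has $h_\rho(G)<2\rho n$ unless $h_\rho(G)=1$, and asked whether the constant $2$ can be replaced by $1+\eps$ for small $\rho$ and large $n$.

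We answer this in a sharp form: for all sufficiently small $\rho$ and all $n\geq2$ we have $h_\rho(G)\leq\lceil (n-1)/\lfloor1/\rho\rfloor\rceil$. When $1/\rho$ is an integer, the complete graph attains this bound for every $n$. For sufficiently small $\rho$ we also prove that connected triangle-free graphs satisfy $h_\rho(G)\leq\max\{1,\rho n\}$, which answers two further questions of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

An infection spreads through a graph, and a vertex catches it once a fixed fraction of its neighbours have done so. How many vertices must be infected at the start if every vertex is to be reached? This process goes back to Granovetter~\cite{Gr}. It is a relative of the bootstrap percolation process of Chalupa, Leath and Reich~\cite{CLR}, in which all vertices have the same threshold.

Formally, let $G$ be a finite simple graph and let $\rho\in(0,1]$. Starting from a set $A\subseteq V(G)$ of infected vertices, called \emph{seeds}, we repeatedly infect any vertex $v$ with at least $\rho d(v)$ infected neighbours. The set $A$ is \emph{contagious} if all vertices are eventually infected, and $h_\rho(G)$ is the minimum size of a contagious set. As $h_\rho$ is additive over components, we take $G$ to be connected, and we write $n$ for its order.

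A theorem of Ackerman, Ben-Zwi and Wolfovitz~\cite{ABW} gives
\begin{equation}\label{eq:abw}
h_\rho(G)\leq\sum_{v\in V(G)}\frac{\lceil\rho d(v)\rceil}{d(v)+1}.
\end{equation}
The sum is about $2\rho n$ when the degrees are slightly above $1/\rho$, and it can be far larger when they are smaller. Chang~\cite{Ch} showed that nevertheless $h_\rho(G)=1$ or $h_\rho(G)<5.83\rho n$, and Chang and Lyuu~\cite{CL} lowered the constant to $4.92$. The best previous bound is due to Garbe, Mycroft and McDowell~\cite{GMM}, who proved that
\begin{equation}\label{eq:gmm}
h_\rho(G)=1\quad\text{or}\quad h_\rho(G)<2\rho n.
\end{equation}
The constant $2$ is forced by a clique of order about $1/\rho$. They asked whether $h_\rho(G)<(1+\eps)\rho n$ when $\rho$ is small and $n$ is large. (Since $h_\rho(G)\geq1$, here $n$ has to be large in terms of $\rho$.) Our main result is the following.

\begin{thm}\label{thm:main}
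There is $\rho_0>0$ such that, for every $\rho\in(0,\rho_0]$, every connected graph $G$ of order $n\geq2$ satisfies
\[h_\rho(G)\leq\left\lceil\frac{n-1}{\lfloor1/\rho\rfloor}\right\rceil.\]
\end{thm}

In particular $h_\rho(G)<\frac{\rho}{1-\rho}n+1$, so the question has a positive answer, with $n\geq2/(\eps\rho)$ sufficing. If $1/\rho$ is an integer then the bound equals $h_\rho(K_n)$, so Theorem~\ref{thm:main} determines the maximum of $h_\rho$ over connected graphs of every given order. For other values of $\rho$, Proposition~\ref{prop:example} shows that the coefficient of $n$ is optimal up to a factor $1+O(\rho^2)$.

More was known in the absence of short cycles. Gentner and Rautenbach~\cite{GR} proved that trees satisfy $h_\rho(G)\leq\max\{1,\rho n\}$, and Choi and McDevitt~\cite{CM} recently found the exact maximum over trees. For graphs of girth at least five and small $\rho$, the bound $\max\{1,(2+\eps)\rho n\}$ of~\cite{GR} was improved to $\max\{1,(1+\eps)\rho n\}$ in~\cite{GMM}. The latter paper asks whether the $\eps$ can be removed, and whether girth four is enough. Both strengthenings hold together.

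\begin{thm}\label{thm:tf}
There is $\rho_0>0$ such that, for every $\rho\in(0,\rho_0]$, every connected triangle-free graph $G$ of order $n$ satisfies $h_\rho(G)\leq\max\{1,\rho n\}$.
\end{thm}

Section~\ref{sec:proofs} contains the proofs of both theorems. Section~\ref{sec:remarks} gives the construction mentioned above and discusses larger $\rho$, for which we do not improve~\eqref{eq:gmm}.

\section{Proofs of the theorems}\label{sec:proofs}

We remove dense pieces from the graph until the remainder is sparse enough for a greedy argument, which in effect lowers each numerator in~\eqref{eq:abw} by more than one. We then build two contagious sets. One infects the pieces in some order and the remainder last, and the other works in reverse. The edges leaving a piece help it in at least one of the two directions, and we show that the two sets have average size at most $\rho n$. The only obstructions are certain near-cliques, and these do not occur in a minimal counterexample.

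Several ingredients have precedents. The separate treatment of vertices of degree at most $1/\rho$ comes from~\cite{Ch}, and a minimal counterexample is used in~\cite{GMM}. Greedy arguments with the weights of~\eqref{eq:abw} appear in~\cite{CGR}. An order is played off against its reverse in~\cite{KSZ}, for majority thresholds.

\subsection{Notation}
Throughout, $G$ is a connected graph with vertex set $V$, where $|V|\geq2$. We put $D=1/\rho$ and $t(v)=\lceil d(v)/D\rceil$, so that
\[d(v)>(t(v)-1)D.\]
A vertex is \emph{soft} if $t(v)=1$ and \emph{hard} otherwise. We write $d_S(v)$ for the number of neighbours of $v$ in $S$. Set $\gamma=10^{-3}$ and $L=10^8$, and fix constants
\[1/D\ll\eta\ll\alpha\ll\eps\ll1/L,\]
each sufficiently small in terms of those to its right.

We also fix a set $O\subseteq V$, either empty or consisting of a single \emph{root}, which is infected for free. A set $S\supseteq O$ is \emph{$k$-closed} if $d_S(v)\leq k(t(v)-1)$ for all $v\notin S$, and \emph{closed} means $1$-closed. Intersections of $k$-closed sets are $k$-closed, and the union of a $k$-closed set and an $l$-closed set is $(k+l)$-closed. The set $H(A)$ of vertices infected by $A\cup O$ is the smallest closed set containing $A$. Let $a(G)$ be the least size of a set $A$ with $H(A)=V$.

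\subsection{The sparse part}
Let $W\subseteq V$. A \emph{star} in $W$ consists of a hard vertex of $W$, its \emph{centre}, and at least $D/2$ of its soft neighbours in $W$. A \emph{spot} in $W$ is a set $C\subseteq W$ of size $N\geq D/L$ such that
\begin{enumerate}[label=(S\arabic*)]
\item at least $N/L$ vertices of $C$ are hard and have degree at least $N/L$;
\item at most $L\sum_{x\in C}t(x)$ edges of $G$ leave $C$;
\item each $x\in C$ has fewer than $t(x)$ neighbours in $W$ of degree greater than $LN$.
\end{enumerate}

\begin{lemma}\label{lem:sparse}
Suppose that $G$ has a hard vertex, that $U$ is $10$-closed, and that there is no star or spot in $W=V\sm U$. Then there are sets $A_1,A_2$ with $W\subseteq H(U\cup A_1)$, $W\subseteq H(A_2)$ and
\[|A_1|+|A_2|\leq\frac{2|W|}{D}-\sum_{x\in W\text{ hard}}\frac{\gamma}{d(x)}.\]
\end{lemma}

\begin{proof}
Let $\tau$ be either $t-d_U$ (to find $A_1$) or $t$ (to find $A_2$). We run the process on $G[W]$ with thresholds $\tau$, adding seeds from time to time. At any moment let $S$ be the infected set, $F=W\sm S$ and $r(x)=\tau(x)-d_S(x)$. Vertices in $S$ or with $r(x)\leq0$ have weight $\phi(x)=0$. Any other $x\in W$ has at most $11(t(x)-1)$ neighbours outside $F$, so $d_F(x)\geq0.999d(x)$, and we give it weight
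\[\phi(x)=\begin{cases}
1/D&\text{if $x$ is soft},\\
\gamma/d(x)&\text{if $x$ is hard and $r(x)=1$ (we call $x$ \emph{primed})},\\
\dfrac{r(x)-1-\gamma}{d_F(x)+1}&\text{if $r(x)\geq2$ (we call $x$ \emph{resistant})}.
\end{cases}\]
Infecting a neighbour of $x$ lowers both $r(x)$ and $d_F(x)$ by one. If $x$ is resistant, its weight then falls by an amount $\delta(x)$, and direct calculation gives
\begin{equation}\label{eq:drop}
\frac{0.99}{d(x)}\leq\delta(x)\leq\frac{1.01}{d(x)},\qquad\text{and}\qquad\phi(x)+d_F(x)\delta(x)=1\ \text{ if }r(x)\geq3.
\end{equation}
In particular, weights never increase.

Let $x\in W$ be hard, with $t=t(x)$ and $b=d_U(x)\leq10(t-1)$. Its initial weights for the two choices of $\tau$ sum to at most
\[\frac{t-1-\gamma+\max\{t-b-1-\gamma,\gamma\}}{d_W(x)}\leq\frac{2(t-1)-b/20-\gamma}{d_W(x)}\leq\frac2D-\frac{\gamma}{d(x)},\]
since $(t-1)D\leq d_W(x)+b$. A \emph{move} consists of adding one or two seeds and running the process until it halts, and its \emph{gain} is the resulting fall in total weight. It suffices to show that whenever the process halts with $F\neq\emptyset$, some move gains at least as much as the number of its seeds. Suppose not. From now on all notation refers to the state before the move.

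Let $\Delta$ be the maximum degree of a resistant vertex, or $\Delta=D$ if there is none. Consider any move, and let $C\subseteq F$ be the set it infects. An \emph{exit} is an edge from $C$ to $F\sm C$. The outer end of an exit is resistant, so each exit contributes at least $0.99/\Delta$ to the gain. Hence there are at most $3\Delta$ exits. Also, $C$ has weight less than $2$.

We claim that the number $p$ of hard vertices in $C$ is less than $\Delta/10^4$. Otherwise $N:=|C|\leq p+2D\leq20001p$. Every hard $x\in C$ has weight at least $\gamma/d(x)$, so at least $p/2$ of them have degree at least $\gamma p/4$, which gives (S1). At most $11\sum_{x\in C}t(x)+3\Delta$ edges leave $C$, which gives (S2). Each $x\in C$ has fewer than $t(x)$ neighbours in $S$, its neighbours in $F\sm C$ have degree at most $\Delta$, and those in $C$ have degree at most $(N+3\Delta)/0.999$. This gives (S3), so $C$ is a spot, a contradiction. As there is also no star in $W$, we obtain:
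\begin{itemize}
\item[$(*)$] Each hard $x\in C$ lies on at least $0.49d(x)-\Delta/10^4$ exits. These exits and the soft neighbours of $x$ in $F$ together number at least $0.999d(x)-\Delta/10^4$.
\end{itemize}

Soft vertices of $F$ have all their neighbours in $F$, so by connectivity $F$ contains a hard vertex. Seeding it produces exits by $(*)$, so resistant vertices exist. Let $v$ be one with $\delta(v)$ minimum. By~\eqref{eq:drop} we have $\delta(v)\leq1.01/\Delta$ and $d(v)\geq0.98\Delta$. Seeding $v$ gains at least $\phi(v)+\sum_xg(x)$, where $x$ runs over the neighbours of $v$ in $F$, and $g(x)$ equals $\delta(x)$, $1/D$ or $2/\Delta$ according as $x$ is resistant, soft or primed. Indeed, a primed neighbour either has degree at most $\gamma\Delta/2$, and so weight at least $2/\Delta$, or lies on at least three exits by $(*)$.

If $r(v)\geq3$ then $d(v)>2D$, so $g(x)\geq\delta(v)$ for every $x$, and the gain is at least $1$ by~\eqref{eq:drop}. Thus $r(v)=2$. Suppose that $v$ has at most one resistant neighbour of degree at least $0.9\Delta$. Its other hard neighbours have $g(x)\geq1.1/\Delta\geq1.07/d(v)$, while its soft neighbours have $g(x)\geq1/d(v)$ and number less than $d(v)/2$. So the gain is at least $0.5+1.07\cdot0.49>1$.

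Hence $v$ has two resistant neighbours $w_1,w_2$ of degree at least $0.9\Delta$. For each of $v,w_1,w_2$ the two quantities in $(*)$ are at least $0.44\Delta$ and $0.89\Delta$. If $v$ and $w_1$ have a common soft neighbour in $F$, then seeding $w_1$ infects $v$ and gains at least $0.99(0.89+0.44)>1$. If not, seeding $w_1$ and $w_2$ infects $v$ and gains at least $0.99(0.89+0.89+0.44)>2$. This contradiction completes the proof.
\end{proof}

\subsection{Cores}
A non-empty set $K\subseteq V$ is a \emph{core} if
\begin{enumerate}[label=(K\arabic*)]
\item each $x\in K$ has $d(x)\geq\alpha|K|$ and at most $\eps|K|$ neighbours outside $K$;
\item at least $|K|/L^3$ vertices of $K$ are hard and have degree at least $|K|/L^3$;
\item every closed set containing at least $\eta|K|$ vertices of $K$ contains $K$.
\end{enumerate}
By (K1) and (K2), a core has at least $D/(1+\eps)$ vertices. We find cores by the standard device of splitting along sparse cuts.

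\begin{lemma}\label{lem:core}
Every spot $C$ in a set $W$ contains a core $K$ such that
\begin{enumerate}
\item[\textup{(K4)}] each $x\in K$ has fewer than $t(x)$ neighbours in $W$ of degree greater than $L^4|K|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=|C|$, $\sigma=\sum_{x\in C}t(x)$ and $\eta'=\eta/(5L^2)$. By (S2) we have $\sigma\leq N+(N^2+L\sigma)/D$, so $\sigma\leq2(L+1)N^2/D$. Partition $C$ into $k$ parts of size at least $\eta'N$, with at most $(k-1)\sigma$ edges between different parts, and with $k$ as large as possible. A closed set $S$ sends at most $\sigma$ edges to $C\sm S$. So by maximality, each part has fewer than $\eta'N$ vertices in $S$ or fewer than $\eta'N$ vertices outside $S$.

Call a vertex of $C$ \emph{settled} if it has at most $\eta'N$ neighbours outside its part. As $(L+2/\eta')\sigma\leq(\eta'N)^2$, all but at most $\eta'N$ vertices are settled. Call a settled vertex \emph{heavy} if it is as in (S1). There are at least $N/(2L)$ heavy vertices, and any part containing one has size at least $N/(2L)$. So some part $C_1$ contains at least $N/(4L^2)$ of them.

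Let $X$ be the set of vertices of $C_1$ which are unsettled or have degree less than $\alpha N$. At most $2\alpha N^2$ edges join $X$ to $C_1\sm X$. Let $K$ consist of the vertices of $C_1\sm X$ with at most $\sqrt\alpha N$ neighbours in $X$. This omits at most $2\sqrt\alpha N$ vertices of $C_1\sm X$. So $K$ contains at least $N/(5L^2)$ heavy vertices, and each of its vertices has at most $(\eta'+3\sqrt\alpha)N$ neighbours outside $K$. Together with (S3) this gives (K1), (K2) and (K4). Finally, a closed set $S$ containing $\eta|K|\geq\eta'N$ vertices of $K$ omits fewer than $\eta'N$ vertices of $C_1$. Each $x\in K$ then has at most $2\eta'N\leq d(x)/2$ neighbours outside $S$, so lies in $S$.
\end{proof}

Cores will be infected by random seeds. We use the fact that a hypergeometric variable $Y$ satisfies $\mathbb P(Y\leq\lceil\mathbb EY\rceil)\geq1/2$. This holds because $Y$ is distributed as a sum of independent Bernoulli variables~\cite{VM}, and such a sum has a median between the floor and the ceiling of its mean~\cite{JS}.

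\begin{lemma}\label{lem:sample}
Let $K$ be a core, let $P,X\subseteq V$ be disjoint, and let $m\leq\alpha|X|/20$ be a positive integer. Suppose that at least $\alpha|K|$ vertices $x\in K$ satisfy
\[d_X(x)\geq\frac{\alpha|X|}{10}\qquad\text{and}\qquad t(x)-d_P(x)\leq\min\Big\{m,\ \frac{m\,d_X(x)}{|X|}+20\Big\}.\]
Then $K\subseteq H(P\cup A)$ for some $A\subseteq X$ of size $m$.
\end{lemma}

\begin{proof}
Choose $A$ uniformly at random. Fix such an $x$, let $Y=m-d_A(x)$, and put $j=m-t(x)+d_P(x)\geq0$. Then $x$ is infected if $Y\leq j$. We have $\mathbb EY\leq j+20$, so $\mathbb P(Y\leq j+20)\geq1/2$. As $m\leq d_X(x)/2$, for $i\geq j$ we have
\[\mathbb P(Y=i+1)\leq\frac{(|X|-d_X(x))\,m}{(i+1)(d_X(x)-m)}\,\mathbb P(Y=i)\leq\frac{20\,\mathbb EY}{\alpha(i+1)}\,\mathbb P(Y=i)\leq\frac{400}{\alpha}\,\mathbb P(Y=i).\]
Thus $\mathbb P(Y\leq j)\geq\frac12(1+400/\alpha)^{-20}\geq\eta/\alpha$. So some choice of $A$ infects at least $\eta|K|$ vertices of $K$, and (K3) applies.
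\end{proof}

Now let $P_1,P_2$ be closed sets and let $R=V\sm(P_1\cup P_2)$. For a star or core $K$, let $c_i$ be the least size of a set $A$ with $K\subseteq H(P_i\cup A)$. For $x\in R$ put
\[r_i(x)=t(x)-d_{P_i}(x)\geq1,\qquad b(x)=d_{P_1}(x)+d_{P_2}(x)\leq2(t(x)-1).\]
Then
\begin{equation}\label{eq:deg}
d_R(x)\geq d(x)-b(x)>(t(x)-1)D-b(x)\geq(t(x)-1)(D-2).
\end{equation}
Since $r_1(x)+r_2(x)=2t(x)-b(x)$, it follows that the inequality
\begin{equation}\label{eq:two}
r_1(x)+r_2(x)\leq2(d_R(x)+1)/D
\end{equation}
holds if $b(x)\geq3$, and also if $b(x)=2$ and $D$ is an integer.

\begin{lemma}\label{lem:approx}
Let $K$ be a core.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $c_1,c_2\leq\max\{2,2|K|/D\}$.
\item Suppose that $K\not\subseteq P_1$, $K\not\subseteq P_2$ and $c_1+c_2>2|R|/D$. Let $T=\lfloor|R|/D\rfloor+1$, and let $K_0$ be the set of $x\in K\cap R$ which have $t(x)\geq T$ and violate~\eqref{eq:two}. Then $|K_0|\geq|K|/2$. Moreover each $x\in K_0$ has $d_R(x)\geq\alpha|R|/10$ and at most $10\eps TD$ neighbours outside $K_0$.
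\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $m=\max\{2,\lfloor2|K|/D\rfloor\}$. The vertices $x$ in (K2) have $|K|\geq d_K(x)\geq0.99d(x)\geq0.99(t(x)-1)D$. So $m\geq t(x)$ and $m\,d_K(x)/|K|\geq t(x)-2$. Apply Lemma~\ref{lem:sample} with $X=K$ and $P=\emptyset$.

(ii) By (i) we have $|R|\leq3|K|$, so each $x\in K\cap R$ has $d_R(x)\geq d(x)/2\geq\alpha|R|/10$. By (K3) we have $|K\sm R|\leq2\eta|K|$.

Suppose that at least $\eps|K|$ vertices $x\in K\cap R$ satisfy~\eqref{eq:two}. For these put $m_i(x)=\lfloor r_i(x)|R|/(d_R(x)+1)\rfloor$. Then
\[m_i(x)\geq r_i(x),\qquad m_i(x)d_R(x)/|R|\geq r_i(x)-2,\qquad m_1(x)+m_2(x)\leq2|R|/D.\]
Let $m$ be a median value of $m_1$. At least half of these vertices have $m_1(x)\leq m$, and at least half have $m_2(x)\leq\lfloor2|R|/D\rfloor-m$. Lemma~\ref{lem:sample} with $X=R$ gives $c_1+c_2\leq2|R|/D$, a contradiction.

A vertex violating~\eqref{eq:two} has $b(x)\leq2$, so $(T-1)d_R(x)/|R|\geq d_R(x)/D-1\geq t(x)-3$. If $\eps|K|$ such vertices of $K$ had $t(x)\leq T-1$, then Lemma~\ref{lem:sample} would give $c_1,c_2\leq T-1\leq|R|/D$. Hence $|K\sm K_0|\leq3\eps|K|$. As $|K|\leq2|R|\leq2TD$, the last assertion follows from (K1).
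\end{proof}

\subsection{Two orders}\label{sec:orders}
Assume that $G$ has a hard vertex. For a family $\cF$ of sets, let $U_k(\cF)$ be the smallest $k$-closed set containing $H(\emptyset)$ and all $H(K)$ with $K\in\cF$. Start with $\cF=\emptyset$ and repeat the following step. Put $W=V\sm U_{10}(\cF)$. If there is a star in $W$, add it to $\cF$. Otherwise, if there is a spot in $W$, add the core given by Lemma~\ref{lem:core}. Otherwise stop.

Write $U=U_{10}(\cF)$ and $W=V\sm U$ for the final sets. The members of $\cF$ are pairwise disjoint, the sets $H(K)$ are distinct, and each core satisfies (K4) for the final $W$. Discard every $K$ for which $H(K)$ is contained in $H(K')$ for another member $K'$. This does not change $U$. For each remaining $K$, let $B(K)$ be obtained from $H(K)$ by deleting $H(\emptyset)$ and the sets $H(K')$ for the remaining members $K'$ chosen before $K$. Then $K\subseteq B(K)$, and the sets $B(K)$, $W$ and $O$ are pairwise disjoint.

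Now take any linear order of $\cF$. For $K\in\cF$ define $R$, $c_1$ and $c_2$ as above, using
\[P_1=H\Big(\bigcup_{K'<K}K'\Big),\qquad P_2=H\Big(W\cup\bigcup_{K'>K}K'\Big),\]
and put $c(K)=c_1+c_2$. The set $P_1\cup H(K)\cup P_2$ is $3$-closed, so it contains $U$ as well as $W$. Hence
\begin{equation}\label{eq:RB}
R\subseteq B(K).
\end{equation}
We can infect $G$ by dealing with the members of $\cF$ in increasing order, which infects $U$, and then with $W$. We can also start with $W$ and then deal with $\cF$ in decreasing order. By Lemma~\ref{lem:sparse},
\begin{equation}\label{eq:total}
2a(G)\leq\sum_{K\in\cF}c(K)+\frac{2|W|}{D}-\sum_{x\in W\text{ hard}}\frac{\gamma}{d(x)}.
\end{equation}
Our aim is therefore to bound $c(K)$ by $2|B(K)|/D$.

To choose the order, give each member of $\cF$ an independent uniform label from $\{1,2,3\}$. For $K\in\cF$, let $\cF_i$ be the family of members other than $K$ with label $i$, and put $U^K=U_3(\cF_1\cup\cF_2)$. This set is independent of the label of $K$, and
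\begin{equation}\label{eq:label}
\mathbb P(y\in U^K)\geq2/3\qquad\text{for every }y\in U\sm B(K).
\end{equation}
To see this, note that $H(K)\cup U_3(\cF_1)\cup U_3(\cF_2)\cup U_3(\cF_3)$ is $10$-closed, so it contains $U$. With the definition of $B(K)$, this shows that $y$ lies in some $U_3(\cF_i)$. By symmetry, the probability that this holds only for $i=3$ is at most $1/3$.

\subsection{Proof of Theorem~\ref{thm:main}}
In this subsection $D$ is an integer and $O=\{o\}$. We first prove a rooted version of the theorem.

\begin{thm}\label{thm:rooted}
Every connected graph $G$ with a root satisfies $a(G)\leq(|V|-1)/D$.
\end{thm}

We say that a vertex \emph{misses} the vertices to which it is not adjacent, including itself. A set $M\subseteq V\sm O$ is \emph{reducible} if $|M|=(T-1)D+s$ for integers $T\geq2$ and $1\leq s\leq D/2$, and
\begin{itemize}
\item each hard vertex of $M$ has threshold $T$ and at most one neighbour outside $M$;
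\item $M$ has at most $D/2$ soft vertices, and these have no neighbours outside $M$.
\end{itemize}

\begin{lemma}\label{lem:reduce}
A counterexample to Theorem~\ref{thm:rooted} of minimum order has no reducible set.
\end{lemma}

\begin{proof}
Let $M$ be reducible. Each hard vertex of $M$ misses at most $s$ vertices of $M$. So any $T$ hard vertices of $M$ have at least $(T-1)(D-s)\geq s$ common neighbours in $M$. They infect these, then all hard vertices of $M$, and then, by connectivity, all of $M$.

For $v\notin M$ put $k_v=\max\{d_M(v)-s,0\}$, and note that $\lceil k_v/D\rceil\leq\min\{k_v,T-1\}$. Suppose that $v$ has a neighbour $x\in M$. All neighbours of $v$ in $M$ are hard, and $x$ is adjacent to at least $k_v$ of them. So we can choose a set $A_v$ of $T-1$ hard neighbours of $x$ in $M$, at least $\lceil k_v/D\rceil$ of which are adjacent to $v$. Then $A_v\cup\{v\}$ infects $x$, and hence $M$.

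Form $G'$ by replacing $M$ with a clique $M'$ on $s$ vertices and joining each $v\notin M$ to $\min\{d_M(v),s\}$ of them. This lowers the threshold of $v$ by at most $\lceil k_v/D\rceil$. The graph $G'$ is connected and has $(T-1)D$ fewer vertices. So a contradiction follows once we show that $a(G)\leq a(G')+T-1$.

Take an optimal set $A'$ for $G'$, list $V(G')$ in an order of infection, and let $v$ be the first vertex which lies in $M'$ or has a neighbour there. If $v\in M'$ then $v\in A'$, and we add $T$ hard vertices of $M$ to $A'\sm M'$. Otherwise we add $A_v$ to $A'\sm M'$. In this case the vertices before $v$ are infected in $G$ just as in $G'$, and then $v$ is infected with the help of $A_v$. In either case $M$ is infected. Each $w\notin M$ now has $k_w$ more infected neighbours in $M$ than it has neighbours in $M'$, so the remaining vertices are infected in the listed order.
\end{proof}

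The next lemma is the exact part of the argument.

\begin{lemma}\label{lem:exact}
Suppose that $G$ has no reducible set. If $P_1,P_2$ are closed and $K$ is a core contained in neither, then $c_1+c_2\leq2|R|/D$.
\end{lemma}

\begin{proof}
Suppose not, and take $T$ and $K_0$ from Lemma~\ref{lem:approx}. By~\eqref{eq:deg}, each hard vertex of $R$ has at least $D-1$ neighbours in $R$. As $o\notin R$, some vertex of $R$ has $b\geq1$, and this vertex is hard. So $T\geq2$. Write $|R|=(T-1)D+s$ with $s\leq D-1$, and partition $R$ into
\[Z=\{x:t(x)<T\},\quad Q=\{x:t(x)\geq T,\ b(x)\leq1\},\quad E=\{x:t(x)\geq T,\ b(x)\geq2\}.\]
By Lemma~\ref{lem:approx} we have $K_0\subseteq Q$ and $|K_0|\geq0.99(T-1)D$. By~\eqref{eq:deg},
\begin{equation}\label{eq:miss}
\text{each $x\in Q$ has $t(x)=T$ and misses at most $s-1+b(x)\leq s$ vertices of $R$.}
\end{equation}
In particular $s\geq1$. Lemma~\ref{lem:sample} with $X=R$ gives $c_1,c_2\leq T$. As $c_1+c_2>2T-2+2s/D$, we may assume that
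\begin{equation}\label{eq:costs}
c_2=T,\qquad c_1\geq T-1,\qquad\text{and $c_1=T$ if $s\geq D/2$.}
\end{equation}
We have two ways of infecting $K$.
\begin{enumerate}[label=(F\arabic*)]
\item Any $s+T-1$ vertices of $R$ infect $K$.
\item Let $J\subseteq R$ with $1\leq|J|<T$. Let $X\subseteq R$ be a set of common neighbours of $J$ with $|X|\geq3s/2$ and $|X\cap K_0|\geq|K_0|/10$. If $P_i$ together with any $T-|J|$ vertices of $X$ infects $J$, then $c_i\leq T-|J|$.
\end{enumerate}
Here (F1) follows from~\eqref{eq:miss} and (K3). For (F2), apply Lemma~\ref{lem:sample} with $P=J$ and $m=T-|J|$. Each $x\in X\cap K_0$ has $d_X(x)\geq|X|-s\geq|X|/3$, and $ms/|X|\leq11$.

\begin{claim}\label{clm:high}
\textup{(a)} If $s<D/2$, then $r_2\geq T$ on $Q\cup E$, $r_1\leq T-2$ on $E$, $|E|\leq1$, and any $T$ vertices of $Q$ infect $K$.

\textup{(b)} If $s\geq D/2$, then every $v\in R$ with $t(v)\geq\max\{3,T-1\}$ lies in $Q$ and has $b(v)=0$.
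\end{claim}

\begin{proof}
(a) By~\eqref{eq:deg}, each vertex of $Q\cup E$ misses at most $s+2T$ vertices of $R$. So any $\min\{2,T-1\}$ of them together miss at most $0.51(T-1)D-2$ vertices. Therefore:
\begin{itemize}
\item[$(\dagger)$] If $J\subseteq Q\cup E$ and $1\leq|J|\leq\min\{2,T-1\}$, then the common neighbourhood of $J$ in $R$ meets the size conditions of (F2), even after two vertices are deleted.
\end{itemize}
Taking $|J|=1$, we see from~\eqref{eq:costs} that $r_2\geq T$ on $Q\cup E$. On $E$ we have $r_1+r_2\leq2|R|/D<2T-1$ by~\eqref{eq:two}, so $r_1\leq T-2$. In particular $T\geq3$ if $E\neq\emptyset$. Two vertices of $E$ would now give $c_1\leq T-2$ by (F2), so $|E|\leq1$. Finally, $T$ vertices of $Q$ have at least $(T-1)(D-s)>s$ common neighbours in $R$. They infect all but at most one of these, and (F1) applies.

(b) Otherwise $r_i(v)\leq T-1$ for some $i$; for $v\in E$ this follows from~\eqref{eq:two}. The neighbourhood $X$ of $v$ in $R$ has size at least $\max\{2,T-2\}(D-2)$. So $|X|\geq3s/2$ and $|R\sm X|\leq0.7(T-1)D$, and (F2) contradicts~\eqref{eq:costs}.
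\end{proof}

\begin{claim}\label{clm:low}
If $s<D/2$ or $T\geq3$, then $|Z|<s$.
\end{claim}

\begin{proof}
Suppose that $Y\subseteq Z$ has size $s$. For $x\in Q$, let $\nu(x)\geq1$ be the number of vertices of $Q$ missed by $x$. By~\eqref{eq:miss},
\[d_Y(x)\geq\nu(x)+1-b(x)\geq\nu(x).\]
Let $Q'=\{x\in K_0:d_Y(x)\leq D/2\}$. Suppose that $|Q'|<0.8|K_0|$. Then some $y\in Y$ has at least $|K_0|/10$ neighbours in $K_0$. Moreover $D/2<10\eps TD$ by Lemma~\ref{lem:approx}, so $T\geq100$ and $d_R(y)\geq3s/2$. Now (F2) gives $c_2\leq T-1$, a contradiction. Hence $\lambda:=|Q'|/s\geq0.79(T-1)$. If $s<D/2$ then $Q'=K_0$ and $\lambda\geq1.98(T-1)$. In either case $\lambda>1$.

Summed over the edges $xy$ with $x\in Q'$ and $y\in Y$, the quantities $1/d_Y(x)$ give $|Q'|$, and the quantities $1/d_{Q'}(y)$ give at most $s$. So some such edge has $d_{Q'}(y)\geq\lambda d_Y(x)$. Its ends have at least $\lambda(\nu(x)+1-b(x))-\nu(x)$ common neighbours in $Q'$. This number is at least $\lambda-1$. If $s\geq D/2$ it is at least $2\lambda-1$, since then $b(x)=0$ by Claim~\ref{clm:high}(b). In either case it exceeds $T-2$.

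Seed $T-1$ of these common neighbours. They infect $y$ and then $x$, so $T$ vertices of $Q'$ are infected. If $s<D/2$, these infect $K$ by Claim~\ref{clm:high}(a). If $T\geq3$, they have at least $|K_0|-TD/2\geq|K_0|/5$ common neighbours in $K_0$, so they infect $K$ by (K3). This contradicts $c_2=T$.
\end{proof}

\emph{Case 1: $s<D/2$.} Here $|Z\cup E|\leq s$. Suppose that $z\in Z$ is hard. Then $z$ has a neighbour $x\in Q$, and the number of common neighbours of $z$ and $x$ in $Q$ is at least
\[d_R(z)-(2s-1)\geq(t(z)-2)D+3-b(z)\geq r_2(z),\]
where we used $d_{P_1}(z)\leq t(z)-1$. Seed $T-1$ neighbours of $x$ in $Q$, including $r_2(z)$ neighbours of $z$. With $P_2$ they infect $z$, then $x$, and then $K$ by Claim~\ref{clm:high}(a). This contradicts $c_2=T$. So all vertices of $Z$ are soft, and hence have no neighbours outside $R$.

Let $E^+$ consist of $E$ and the components of $G[Z]$ adjacent to $E$, and let $M=R\sm E^+$. Suppose that some $x\in Q$ has two neighbours outside $M$. Then $E=\{u\}$ for some $u$, and these two neighbours lie in $E^+\cup P_1$, since $r_2(x)=T$. With $P_1$, any $T-2$ other common neighbours of $u$ and $x$ in $R$ infect $u$, then $E^+$, and then $x$. By $(\dagger)$ and (F2) we get $c_1\leq T-2$, a contradiction. So each vertex of $Q$ has at most one neighbour outside $M$. It follows that $|M|>(T-1)D$ and that $M$ is reducible, again a contradiction.

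\smallskip
\emph{Case 2: $s\geq D/2$.} Here $c_1=c_2=T$. If $T=2$ then all thresholds in $R$ are at most $2$, by Claim~\ref{clm:high}(b). If $T\geq3$ then $E=\emptyset$, $b=0$ on $Q$, $|Z|<s$ and $|Q|>(T-1)D$, and we need one more claim.

\begin{claim}\label{clm:extra}
Let $T\geq3$ and $i\in\{1,2\}$. If $A\subseteq Q$ has size $j\leq T-2$, then each $x\in Q\sm A$ has at most $j$ neighbours in $H(P_i\cup A)$. Moreover, all thresholds in $Z$ are at most $2$.
\end{claim}

\begin{proof}
Suppose that $x$ has $j+1$ such neighbours. By~\eqref{eq:miss}, the set $A\cup\{x\}$ has a common neighbour $x'\in Q$, and $x,x'$ have at least $(T-3)D+5\geq T+j$ common neighbours in $Q$. Add $T-1-j$ of these to the seeds, avoiding $A$ and the $j+1$ given neighbours. Then $x$ and $x'$ are infected, so $T+1$ vertices of $Q$ are infected. Every vertex of $R$ which stays uninfected is missed by two of them. So at most $(T+1)(s-1)/2\leq(T-1)(D-2)$ vertices of $R$ stay uninfected, and (F1) gives $c_i\leq T-1$, a contradiction.

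Now suppose that $z\in Z$ has $t(z)\geq3$. Then $t(z)\leq T-2$ by Claim~\ref{clm:high}(b). Take a neighbour $x\in Q$ of $z$. The number of their common neighbours in $Q$ is at least
\[d_R(z)-(2s-3)\geq(t(z)-3)D+6-b(z)\geq r_i(z).\]
Taking $r_i(z)$ of them as $A$ contradicts the first assertion.
\end{proof}

We now treat all $T\geq2$ together. Choose $u\in R$ with $b(u)$ positive and as small as possible. Then $t(u)=2$, and we fix $i$ with $r_i(u)=1$. Let $\Gamma$ be the set of neighbours of $u$ in $Q$. For $x\in\Gamma$ put $S_x=R\cap H(P_i\cup\{x\})$, so that $u\in S_x$. We claim that
\begin{enumerate}[label=(\roman*)]
\item every vertex of $R$ with two neighbours in $S_x$ lies in $S_x$;
\item $\Gamma\neq\emptyset$, and $\Gamma\not\subseteq S_x$ for each $x\in\Gamma$.
\end{enumerate}
If $T\geq3$, then Claim~\ref{clm:extra} gives (i) and shows that $S_x\cap Q=\{x\}$. Since $|\Gamma|\geq D-1-(s-2)\geq2$, (ii) follows. If $T=2$, then (i) is immediate, and $|S_x|\leq s\leq D-1$ by (F1). So $u$ has a neighbour in $R\sm S_x$. This neighbour is hard and has no neighbour in $P_i$, so it lies in $Q$. The same argument with the seed $u$ in place of $x$ shows that $\Gamma\neq\emptyset$.

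Choose $x\in\Gamma$ with $|S_x|$ maximum, and take $x'\in\Gamma\sm S_x$. The choice of $u$ gives $b(u)+b(x')\leq2$. So by~\eqref{eq:deg} and~\eqref{eq:miss}, the vertices $u$ and $x'$ have a common neighbour $y\in R$. By (i), the only neighbour of $x'$ in $S_x$ is $u$. Hence $y\notin S_x$, and so $y$ is hard. Applying~\eqref{eq:deg} to the closed sets $H(P_i\cup\{x\})$ and $P_{3-i}$, we see that $y$ has at least $D-1$ neighbours in $R\sm S_x$. The vertex $x'$ misses at most $s-(|S_x|-1)$ vertices of $R\sm S_x$. So $x'$ and $y$ have at least $|S_x|-1$ common neighbours in $R$. By (i), the set $S_{x'}$ contains $x'$, $y$ and all these common neighbours. Thus $|S_{x'}|>|S_x|$, a final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Let $G$ be a counterexample of minimum order. It has a hard vertex, as otherwise $a(G)=0$, and it has no reducible set by Lemma~\ref{lem:reduce}. We use the construction of Section~\ref{sec:orders}. By~\eqref{eq:deg} and~\eqref{eq:RB}, we have $|B(K)|\geq D$ whenever $R$ contains a hard vertex.

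If $K$ is a star then $c_1,c_2\leq1$, and $c(K)\leq1$ unless its centre lies in $R$. So $c(K)\leq2|B(K)|/D$ in every order. The same bound holds for a core with $|B(K)|\geq D$. This follows from Lemma~\ref{lem:approx}(i) if $K$ is contained in $P_1$ or $P_2$, and from Lemma~\ref{lem:exact} otherwise.

It remains to consider \emph{small} cores, those with $|B(K)|<D$. For these $R$ has no hard vertex, so $K$ lies in $P_1$ or $P_2$ by (K2) and (K3). Hence
\[c(K)\leq2\leq2|B(K)|/D+2\eps,\]
and we must recover $2\eps$. By (K1), all thresholds in $K$ are at most $2$, and each hard vertex of $K$ misses at most $\eps D$ vertices of $K$. If a hard $x\in K$ has a neighbour in $P_i$, then $c_i\leq1$. Indeed, by (K2) we can seed another hard neighbour $x'\in K$ of $x$. This infects $x$, then the common neighbours of $x$ and $x'$ in $K$, and then $K$.

Each hard vertex of a small core $K$ has at least three neighbours outside $B(K)$. So there is a set $X$ of at least $|K|/(2L^3)$ hard vertices of $K$ such that either each has two neighbours in $W$, or each has two neighbours in $U\sm B(K)$.

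In the first case we use the last sum in~\eqref{eq:total}, dividing each term $\gamma/d(y)$ equally among the edges from $y$ to $U$. By (K4), each vertex of $X$ has a neighbour $y\in W$ with $d(y)\leq L^4D$. As $U$ is $10$-closed, $y$ is hard and $d_U(y)\leq10L^4$. So the edges at $K$ receive at least $|X|\gamma/(10L^8D)\geq2\eps$ in total.

In the second case we use the order. We build it by inserting the members of $\cF$ one at a time, those with label $3$ last. By~\eqref{eq:label}, each vertex of $X$ has two neighbours in $U^K$ with probability at least $1/3$. Hence, with probability at least $1/6$, this holds for at least $|X|/6$ vertices. With probability at least $1/18$, in addition $K$ has label $3$.

Suppose that both events occur. Let $Y$ be the set of neighbours of $X$ in $U^K$, and let $K_1<\dots<K_l$ be the members inserted before $K$. Then $Y\subseteq U_3(\{K_1,\dots,K_l\})$. Take the least $j\geq0$ for which $H(K_1\cup\dots\cup K_j)$ meets $Y$. We claim that $H(K_{j+1}\cup\dots\cup K_l)$ meets $Y$ too. This is clear if $j=0$. If $j\geq1$, then the $3$-closed set
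\[H(K_1\cup\dots\cup K_{j-1})\cup H(K_j)\cup H(K_{j+1}\cup\dots\cup K_l)\]
contains $Y$, so if the claim fails then $Y\subseteq H(K_j)$. But then $H(K_j)$ contains at least $|X|/6$ vertices of $K$. So it contains $H(K)$ by (K3), and $K$ would have been discarded. This proves the claim.

In this situation insert $K$ after exactly $j$ members; all other insertions are arbitrary. Later insertions only enlarge $P_1$ and $P_2$, so in the final order $c_1,c_2\leq1$. One of them is zero, so $c(K)\leq1$. Therefore $\mathbb E\,c(K)\leq2-1/18\leq2|B(K)|/D$.

Taking expectations in~\eqref{eq:total} gives
\[2a(G)\leq\frac2D\Big(\sum_{K\in\cF}|B(K)|+|W|\Big)\leq\frac{2(|V|-1)}{D},\]
contrary to the choice of $G$.
\end{proof}

Paying for the root gives the bound $\lceil n/D\rceil$. A gluing argument sharpens this.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $h_\rho$ is non-decreasing in $\rho$, we may assume that $\rho=1/D$ for an integer $D$. Let $k=\lceil(n-1)/D\rceil$ and suppose that $h_\rho(G)>k$. Fix a vertex $v$, of degree $d$. Form $G^*$ by identifying the copies of $v$ in $D$ disjoint copies of $G$ and adding a root adjacent only to $v$. Theorem~\ref{thm:rooted} gives a set $A$ with $|A|\leq n-1\leq kD$ which, together with the root, infects $G^*$.

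The seeds in any one copy of $G-v$, together with $v$, are contagious in $G$. So each copy of $G-v$ contains exactly $k$ seeds, and $v\notin A$. As $h_\rho(G)>k$, these $k$ seeds do not infect $v$ in $G$. So while $v$ is uninfected, each copy supplies it with at most $\lceil d/D\rceil-1\leq(d-1)/D$ infected neighbours. With the root this makes at most $d$, whereas the threshold of $v$ in $G^*$ is $d+1$. Thus $v$ is never infected, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tf}}
Without triangles there are no near-cliques, so we need neither a root nor the integrality of $D$.

\begin{proof}[Proof of Theorem~\ref{thm:tf}]
Let $D=1/\rho$ and $O=\emptyset$, so that $a(G)=h_\rho(G)$. If $G$ has no hard vertex then $h_\rho(G)\leq1$. Otherwise use the construction of Section~\ref{sec:orders}, ordering $\cF$ so that the members with label $3$ come first. By~\eqref{eq:total} it suffices to show that $\mathbb E\,c(K)\leq2|B(K)|/D$ for every $K\in\cF$.

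Let $K$ be a star with centre $v$. The bound is clear unless $|B(K)|<D$ and $v\in R$ in some order. In that case~\eqref{eq:deg} and~\eqref{eq:RB} give $t(v)=2$ and $|B(K)|>D-1$. Also $v$ has two neighbours outside $B(K)$. By~\eqref{eq:label}, with probability at least $1/9$ both lie in $W\cup U^K$ and $K$ has label $3$. Then $v\in P_2$. So $\mathbb E\,c(K)\leq2-1/9\leq2|B(K)|/D$.

Now let $K$ be a core. A vertex as in (K2) has at least $0.99D$ neighbours in $K$. No star was available when $K$ was chosen, so one of these neighbours is hard. The two vertices have disjoint neighbourhoods, so $|K|\geq1.9D$ by (K1). If $K$ lies in $P_1$ or $P_2$, we are done by Lemma~\ref{lem:approx}(i). Otherwise suppose that $c(K)>2|R|/D$, and take $T$ and $K_0$ from Lemma~\ref{lem:approx}(ii). As $|R|\geq(1-2\eta)|K|$, we have $T\geq2$, and each vertex of $K_0$ has at least $0.9D$ neighbours in $K_0$. Adjacent $x,x'\in K_0$ satisfy
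\[TD>|R|\geq d_R(x)+d_R(x')>(t(x)+t(x')-2)D-b(x)-b(x'),\]
where $t(x),t(x')\geq T$ and $b(x),b(x')\leq2$. This forces $T=t(x)=t(x')=2$, $|R|>2D-4$ and $b(x)+b(x')\geq1$. So at least $0.9D$ vertices of $K_0$ have $b\geq1$, and for some $i$ at least $0.4D$ of them have $r_i=1$. Lemma~\ref{lem:sample} with $X=R$ gives $c_i\leq1$ and $c_{3-i}\leq2$. Thus $c(K)\leq3\leq2|R|/D$, a contradiction.
\end{proof}

\section{Further Remarks}\label{sec:remarks}

Write $q=\lfloor1/\rho\rfloor$. A construction in~\cite{GMM} gives large connected graphs with $h_\rho(G)\geq(n-1)/(q+1/2)$. The following one comes closer to Theorem~\ref{thm:main}, and shows that the rounding of $1/\rho$ there is not an artefact of the proof.

\begin{prop}\label{prop:example}
For every $\rho\in(0,1/2]$ there are connected graphs $G$ of arbitrarily large order $n$ with $h_\rho(G)\geq(n-1)/(q+2/q)$.
\end{prop}

\begin{proof}
Let $j=\lfloor q/2\rfloor$. Take $j$ disjoint copies of $K_{q+2}$, delete one edge from each, and join the ends of the deleted edges to a new vertex $u$. If $q$ is odd, attach a leaf to $u$. This gadget has $q(j+1)+1$ vertices. Form $G$ from any number of gadgets by joining their vertices $u$ to one further vertex. Apart from the leaves, all vertices of the gadgets have degree $q+1$ and so threshold $2$.

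A contagious set meets each of the $j$ copies in a gadget, since each vertex of a copy has at most one neighbour outside it. Suppose that it has only $j$ vertices in some gadget. If the seed in a copy is an end of the deleted edge, then the rest of that copy is never infected. If no seed is such an end, then no further vertex of the gadget is ever infected. So each gadget contains at least $j+1$ seeds, and $h_\rho(G)\geq(n-1)/(q+\frac1{j+1})$.
\end{proof}

Thus, for $\rho\leq\rho_0$, the best coefficient of $n$ for large connected graphs lies between $1/(q+2/q)$ and $1/q$. We have not determined it when $1/\rho$ is not an integer.

Our proof needs $\rho$ to be very small, chiefly in order to find cores, and we have not been able to remove this restriction. The bound of Theorem~\ref{thm:main} is trivial for $q=1$. It also holds for $q=2$, since the smaller side of a maximum cut is then contagious.

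\begin{qu}
Does Theorem~\ref{thm:main} hold for every $\rho\in(0,1]$? Equivalently, does $K_n$ maximise $h_{1/q}$ among connected graphs of order $n$ for every positive integer $q$?
\end{qu}

\begin{thebibliography}{99}

\bibitem{ABW} E.~Ackerman, O.~Ben-Zwi and G.~Wolfovitz, Combinatorial model and bounds for target set selection, \emph{Theoret. Comput. Sci.} 411 (2010), 4017--4022.

\bibitem{CLR} J.~Chalupa, P.~L.~Leath and G.~R.~Reich, Bootstrap percolation on a Bethe lattice, \emph{J. Phys. C} 12 (1979), L31--L35.

\bibitem{Ch} C.-L.~Chang, Triggering cascades on undirected connected graphs, \emph{Inform. Process. Lett.} 111 (2011), 973--978.

\bibitem{CL} C.-L.~Chang and Y.-D.~Lyuu, Triggering cascades on strongly connected directed graphs, \emph{Theoret. Comput. Sci.} 593 (2015), 62--69.

\bibitem{CM} J.-O.~Choi and C.~McDevitt, Minimum contagious sets in trees with degree-proportional thresholds, arXiv:2610.35745 (2026).

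\bibitem{CGR} G.~Cordasco, L.~Gargano and A.~A.~Rescigno, On finding small sets that influence large networks, arXiv:1610.04838 (2016).

\bibitem{GMM} F.~Garbe, R.~Mycroft and A.~McDowell, Contagious sets in a degree-proportional bootstrap percolation process, \emph{Random Structures Algorithms} 53 (2018), 638--651; arXiv:1610.06144.

\bibitem{GR} M.~Gentner and D.~Rautenbach, Dynamic monopolies for degree proportional thresholds in connected graphs of girth at least five and trees, \emph{Theoret. Comput. Sci.} 667 (2017), 93--100.

\bibitem{Gr} M.~Granovetter, Threshold models of collective behavior, \emph{Amer. J. Sociol.} 83 (1978), 1420--1443.

\bibitem{JS} K.~Jogdeo and S.~M.~Samuels, Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation, \emph{Ann. Math. Statist.} 39 (1968), 1191--1195.

\bibitem{KSZ} K.~Khoshkhah, H.~Soltani and M.~Zaker, On dynamic monopolies of graphs: the average and strict majority thresholds, \emph{Discrete Optim.} 9 (2012), 77--83.

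\bibitem{VM} V.~A.~Vatutin and V.~G.~Mikhailov, Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles, \emph{Theory Probab. Appl.} 27 (1982), 734--743.

\end{thebibliography}

\end{document}
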